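\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\sbar}{\overline{s}}
\newcommand{\Tbar}{\overline{\Theta}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}

\title{A short proof of propagation of chaos in the gene's-eye view of quantitative genetics.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selection on a polygenic trait couples the allele frequencies at a large number of loci. Courau, Lambert and Schertzer proved that, in the $L$-locus Wright-Fisher diffusion with strong recombination, a typical locus follows a McKean-Vlasov SDE as $L\to+\infty$. We give a short, self-contained proof of their theorem, in which It\^o's formula is applied to two squares. The first is the square of a central moment of two or three loci, which recombination damps at an exact linear rate. The second is a weighted sum of squared differences between the moments of two measures. It gives both the well-posedness of the limit and the convergence of the empirical measure. The argument also removes a logarithmic factor from the hypotheses and provides a rate of convergence.
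\end{abstract}

\tableofcontents

\section{Introduction}
This article is about the passage from a population of whole genomes to a closed equation for a single gene. Since Fisher \cite{Fisher}, a quantitative trait has been modelled as a sum of small contributions from many loci. The allele frequencies at these loci are commonly studied under the assumption of linkage equilibrium, meaning that the alleles in a randomly sampled genome are independent (see \cite{DeviJain} for a recent example). Selection and genetic drift both create correlations between loci, so this assumption needs a justification.

Courau, Lambert and Schertzer \cite{CLS} gave one, in a regime where the number of loci and the recombination rate diverge together. Their proof, which is the only one known to us, goes through a spectral analysis of the linearized recombination operator and a control of linkage disequilibrium that is uniform in time. Here we show that a few direct moment computations are enough.

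\subsection{Definition of the model.}
We keep the model and most of the notation of \cite{CLS}. Genotypes are the points $\gamma=(\gamma^\ell)_{\ell\in[L]}$ of $\square_{[L]}:=\{-1,+1\}^L$, and a population is a probability measure $\bx$ on $\square_{[L]}$. Its marginal on a set of loci $\cI$ is $\bx^{\cI}$. The integral of a function $F$ is written $\bx[F]$, also when $\bx$ is a signed measure. Four forces act on the population.

\medskip
{\bf Recombination.} Given a rate $\rho>0$ and a probability measure $\nu$ on subsets of $[L]$, recombination is the vector field $\rho R$, where
$$
R(\bx):=\sum_{\cI}\nu(\cI)\big(\bx^{\cI}\otimes\bx^{\cI^c}-\bx\big).
$$

{\bf Mutation.} Each locus mutates to $\pm1$ at rate $\theta^{(\pm)}\geq0$. With $|\theta|:=\theta^{(+)}+\theta^{(-)}$, the vector field is
$$
\Theta(\bx):=\sum_{\ell\in[L]}\Big(\bx^{[L]\smallsetminus\{\ell\}}\otimes\big(\theta^{(+)}\delta_{+1}+\theta^{(-)}\delta_{-1}\big)-|\theta|\,\bx\Big).
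$$

{\bf Selection.} The trait is $Z(\gamma):=\frac1L\sum_\ell\gamma^\ell$ and the log-fitness is $W:=U(Z)$, where $U$ is a fixed polynomial of degree at most $2$. Selection has strength $L$.

\medskip
{\bf Genetic drift.} The noise is that of the multi-allele Wright-Fisher diffusion. Altogether, $(\bX_t)_{t\geq0}$ is a continuous process such that, for all $F_1,F_2,F:\square_{[L]}\to\RR$,
\begin{equation}\label{eq:model}
\begin{gathered}
\dd\bX_t[F]=\big(\rho R(\bX_t)[F]+\Theta(\bX_t)[F]+L\,\Cov_{\bX_t}[W,F]\big)\dd t+\dd M^F_t,\\
\dd\br{M^{F_1},M^{F_2}}^{QV}_t=\Cov_{\bX_t}[F_1,F_2]\,\dd t,
\end{gathered}
\end{equation}
where the $M^F$ are continuous martingales and $\br{\cdot,\cdot}^{QV}$ is the quadratic covariation. This is the SDE of \cite[Section 1.1]{CLS} tested against $F$.

\subsection{Propagation of chaos.}
Let $\xi_\ell(\gamma):=(1+\gamma^\ell)/2$. The allele frequencies and their empirical measure are
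$$
p^\ell(\bx):=\bx[\xi_\ell]\qquad;\qquad\mu_{\bx}:=\frac1L\sum_{\ell\in[L]}\delta_{p^\ell(\bx)}.
$$
We let $L\to+\infty$, allowing $\rho$, $\nu$ and $\bX_0$ to depend on $L$. For $k\neq\ell$, let $r_{\{k,\ell\}}$ be the $\nu$-probability that $\cI$ contains exactly one of $k$ and $\ell$. These numbers are assumed positive, and their harmonic means are given by
$$
\frac1{r^*_\ell}:=\frac1{L-1}\sum_{k\neq\ell}\frac1{r_{\{k,\ell\}}}\qquad;\qquad\frac1{r^{**}}:=\frac1L\sum_{\ell\in[L]}\frac1{r^*_\ell}.
$$
Set $\sbar(m):=2U'(\br{m,2\mathrm{Id}-1})$ and $\Tbar(x):=\theta^{(+)}(1-x)-\theta^{(-)}x$. The limit is described by the McKean-Vlasov SDE on $[0,1]$
\begin{equation}\label{eq:MV}
\dd f_t=\big(\sbar(\mathscr L(f_t))f_t(1-f_t)+\Tbar(f_t)\big)\dd t+\sqrt{f_t(1-f_t)}\,\dd B_t
\end{equation}
and by its Fokker-Planck equation, the integro-partial differential equation (IPDE)
\begin{equation}\label{eq:IPDE}
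\partial_tu_t=-\partial_x\big[\big(\sbar(u_t)x(1-x)+\Tbar(x)\big)u_t\big]+\tfrac12\partial_{xx}\big[x(1-x)u_t\big].
\end{equation}
On the space $\cP([0,1])$ of probability measures we use the distance $d$ defined by
\begin{equation}\label{eq:d}
d(\mu,m)^2:=\sum_{q\geq1}\br{\mu-m,\varphi_q}^2\qquad;\qquad\varphi_q(x):=(x/2)^q.
\end{equation}
It is bounded by $1$, and it metrizes weak convergence because polynomials are dense in $\mathcal C([0,1])$.

\begin{thm}\label{thm:main}
Let $T>0$. Suppose that $\mu_{\bX_0}$ converges in law to a deterministic $m_0\in\cP([0,1])$ and that
\begin{equation}\label{ass:mean}
\rho r^{**}\gg L^2.
\end{equation}
\begin{enumerate}
\item Equation \eqref{eq:MV} has a solution $f$ with initial law $m_0$, unique in law, and $m_t:=\mathscr L(f_t)$ is the only weak solution of \eqref{eq:IPDE} started from $m_0$. For a constant $C$ depending only on $(T,U,\theta^{(\pm)})$,
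\begin{equation}\label{eq:rate}
\EE\Big[\sup_{t\leq T}d(\mu_{\bX_t},m_t)^2\Big]\leq C\bigg(\EE\big[d(\mu_{\bX_0},m_0)^2\big]+\frac1{\sqrt L}+\Big(\frac{L^2}{\rho r^{**}}\Big)^{1/4}\bigg).
\end{equation}
In particular, $(\mu_{\bX_t})_{t\leq T}$ converges in law to $(m_t)_{t\leq T}$ in $\DD([0,T],\cP([0,1]))$ with the J1 topology.
\item Fix $n$, and let $\ell_1<\dots<\ell_n$ be loci, depending on $L$, such that the law of $(p^{\ell_i}(\bX_0))_{i\in[n]}$ tends to some $\mathfrak P_0\in\cP([0,1]^n)$ and
\begin{equation}\label{ass:loci}
\min_{i\in[n]}\rho r^*_{\ell_i}\gg L^2.
\end{equation}
Then $(p^{\ell_i}(\bX_t))_{t\leq T;i\in[n]}$ converges in law in $\mathcal C([0,T],[0,1]^n)$ to the solution, with initial law $\mathfrak P_0$, of
\begin{equation}\label{eq:system}
\dd\overline p^i_t=\big(\sbar(m_t)\overline p^i_t(1-\overline p^i_t)+\Tbar(\overline p^i_t)\big)\dd t+\sqrt{\overline p^i_t(1-\overline p^i_t)}\,\dd B^i_t,\qquad i\in[n],
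\end{equation}
where $B^1,\dots,B^n$ are independent Brownian motions. When $\mathfrak P_0=m_0^{\otimes n}$, the limit consists of $n$ independent copies of $f$.
\end{enumerate}
\end{thm}

This contains Theorem 1.1 of \cite{CLS}. There, $\rho$ tends to infinity and the right-hand sides of \eqref{ass:mean} and \eqref{ass:loci} are $L^2\ln(\rho)$. That theorem also assumes $\rho r_{\{\ell_i,\ell_j\}}\gg L$, which already follows from \eqref{ass:loci} since $r_{\{k,\ell\}}\geq r^*_\ell/L$. For two of the examples in \cite{CLS}, the hypotheses become the following.
\begin{itemize}
\item {\bf Free recombination.} All $r_{\{k,\ell\}}$ equal $1/2$, so $\rho\gg L^2$ suffices, instead of $\rho\gg L^2\ln(L)$.
\item {\bf Single crossing-over}, with a positive continuous density. Here $r_{\{k,\ell\}}$ is of order $|k-\ell|/L$, so $\rho\gg L^2\ln(L)$ suffices, instead of $\rho\gg L^2\ln(L)^2$.
\end{itemize}

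\subsection{Significance and earlier work}
\subsubsection{The control of linkage}
We take from \cite{CLS} the plan of reducing the problem to disequilibria of two and three loci and summing these with harmonic means. In \cite[Sections 3.2--3.4 and Appendix]{CLS}, the disequilibria are bounded by deriving an SDE for each marginal of $\bX_t$, triangularizing the Jacobian of $R$, solving the resulting system, and estimating stochastic convolutions with an $L^1$ law of the iterated logarithm.

Proposition \ref{prop:LD} replaces these steps, for two reasons. First, we measure linkage by central moments, on which recombination acts diagonally up to order three. Second, the theorem only needs time integrals of the disequilibria, and these can be read off the drift of their squares.

Both tools are classical in population genetics. The diagonal action goes back to Bennett \cite{Bennett} (see \cite{Dawson} for the general theory). Its cause, that splitting three loci always isolates one of them, is also used in \cite[Section 3.3]{CLS}. Selection is expanded in central moments by Barton and Turelli \cite{BT}, and second moments of disequilibria are computed from the diffusion generator by Ohta and Kimura \cite{OK}.

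\subsubsection{The mean-field limit}
In \cite{CLS}, uniqueness for \eqref{eq:MV} comes from a Girsanov transform, uniqueness for \eqref{eq:IPDE} from the superposition principle, and existence and convergence from tightness of measure-valued processes. Here all of these follow from one elementary inequality, Lemma \ref{lem:onesided}. Our last step, from part 1 to part 2 of the theorem, is the usual martingale problem argument, as in \cite{CLS}.

Lemma \ref{lem:onesided} is an analytic form of a familiar feature of the ancestral selection graph \cite{KN}: $q$ lineages coalesce at a rate of order $q^2$ and branch at a rate of order $q$. Hilbert norms on empirical measures are a standard tool \cite{FM}, and weighted sums of squared polynomial moments appear in McKean-Vlasov control \cite{BIRS}. The fixed point construction follows \cite{Sznitman}. Propagation of chaos with Wright-Fisher or H\"older noise is studied in \cite{CJOV,HW} for particles with independent noises, whereas the noises at different loci are correlated here.

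\subsubsection{What is not addressed}
The simulations in \cite{CLS} suggest that \eqref{eq:MV} stays accurate when $\rho$ is of order $L$. Our estimates do not reach that regime, and we do not claim that \eqref{eq:rate} is sharp. We also do not revisit the separate results of \cite{CLS} on invariant distributions and on the trait variance. The latter does use a bound on linkage that is uniform in time.

\subsection{Outline of the paper}
Section \ref{sec:limit} shows that the limit equations are well posed, and Section \ref{sec:conv} proves convergence. Beyond textbook stochastic calculus, the only result quoted is the Yamada-Watanabe theorem (Theorem \ref{thm:YW}).

\section*{On notation}
\begin{tabular}{l|p{0.72\textwidth}}
$\br{m,\varphi}$ & The integral of $\varphi$ against a measure $m$ on $[0,1]$\\\hline
$\mathscr L(Y)$ & The law of $Y$\\\hline
$p^\ell_t$, $\mu_t$, \dots & Short for $p^\ell(\bX_t)$, $\mu_{\bX_t}$, and likewise for any function of the population\\\hline
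$K$ & The number $2\max_{[-1,1]}|U'|$, which bounds $|\sbar|$\\\hline
$a\gg b$ & The ratio $b/a$ tends to $0$ as $L\to+\infty$\\\hline
$C$ & A constant depending only on $(T,U,\theta^{(\pm)})$, not necessarily the same at each occurrence
\end{tabular}

\section{The limit equations}\label{sec:limit}
\subsection{Wright-Fisher diffusions and weak solutions}
For $s\in\RR$, the Wright-Fisher generator with selection coefficient $s$ is
$$
G_s\varphi(x):=\big(sx(1-x)+\Tbar(x)\big)\varphi'(x)+\tfrac12x(1-x)\varphi''(x).
$$
Its drift is Lipschitz and does not point outwards at $0$ or $1$. Its noise coefficient is $\frac12$-H\"older and vanishes at $0$ and $1$. The following classical result therefore applies (see \cite{YW}, or \cite[Sections 5.2--5.4]{KS}).

\begin{thm}[Yamada-Watanabe]\label{thm:YW}
Let $s:[0,T]\to\RR$ be continuous. Given a Brownian motion $B$ and an independent initial value $f_0\in[0,1]$, the equation
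\begin{equation}\label{eq:linSDE}
\dd f_t=\big(s_tf_t(1-f_t)+\Tbar(f_t)\big)\dd t+\sqrt{f_t(1-f_t)}\,\dd B_t
\end{equation}
has a pathwise unique $[0,1]$-valued solution. It is the image of $(f_0,B)$ under a measurable map that does not depend on the probability space.
\end{thm}

By It\^o's formula, $m_t=\mathscr L(f_t)$ is then a continuous path in $\cP([0,1])$ satisfying
\begin{equation}\label{eq:linPDE}
\forall\varphi\in\mathcal C^2([0,1]),\qquad\frac{\dd}{\dd t}\br{m_t,\varphi}=\br{m_t,G_{s_t}\varphi}.
\end{equation}
A {\it weak solution} of \eqref{eq:IPDE} is a continuous path in $\cP([0,1])$ which satisfies \eqref{eq:linPDE} with $s_t=\sbar(m_t)$.

\begin{rem}
One may allow $m_t\in\cP(\RR)$, with test functions in $\mathcal C^2_c(\RR)$ and with $x(1-x)$ replaced by $0$ outside $[0,1]$, as in \cite{CLS}. This adds no solution started in $\cP([0,1])$. Indeed, take $\psi\in\mathcal C^2(\RR)$ vanishing exactly on $[0,1]$, monotone on either side, and equal to $1$ outside $[-1,2]$. Then $G_s\psi=\Tbar\psi'\leq0$, and testing against $1-\psi$ gives $\br{m_t,\psi}=0$.
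\end{rem}

\subsection{A one-sided Lipschitz estimate}
On $[0,1]$ we have $0\leq\varphi_q\leq2^{-q}$, $|\varphi_q'|\leq q2^{-q}$ and $|\varphi_q''|\leq q^22^{-q}$. All series in $q$ below therefore converge absolutely and uniformly, and may be rearranged and differentiated term by term. Also, since $U''$ is constant,
\begin{equation}\label{eq:sLip}
|\sbar(\mu)-\sbar(m)|=8\,|U''|\,|\br{\mu-m,\varphi_1}|\leq C\,d(\mu,m).
\end{equation}

\begin{lem}\label{lem:onesided}
For all $\mu,m\in\cP([0,1])$ and $s,s'\in[-K,K]$,
$$
\sum_{q\geq1}\br{\mu-m,\varphi_q}\big(\br{\mu,G_s\varphi_q}-\br{m,G_{s'}\varphi_q}\big)\leq C\big(d(\mu,m)^2+|s-s'|^2\big).
$$
\end{lem}
\begin{proof}
Put $y_q:=\br{\mu-m,\varphi_q}$, so that $y_0=0$. Since $|(G_s-G_{s'})\varphi_q|\leq|s-s'|q2^{-q}$, replacing $s'$ by $s$ changes the left-hand side by at most $C|s-s'|\,d(\mu,m)$. We may thus assume $s'=s$. For $q\geq1$,
$$
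G_s\varphi_q=\binom q2\Big(\frac12\varphi_{q-1}-\varphi_q\Big)+q\Big(\frac{\theta^{(+)}}2\varphi_{q-1}+(s-|\theta|)\varphi_q-2s\,\varphi_{q+1}\Big).
$$
Using $2|ab|\leq a^2+b^2$, we get
$$
y_q\br{\mu-m,G_s\varphi_q}\leq\binom q2\Big(\frac14y_{q-1}^2-\frac34y_q^2\Big)+Cq\big(y_{q-1}^2+y_q^2+y_{q+1}^2\big).
$$
After summing over $q$, the coefficient of $y_q^2$ on the right is
$$
\frac14\binom{q+1}2-\frac34\binom q2+3Cq=-\frac{q^2}4+\Big(3C+\frac12\Big)q,
$$
which is bounded above uniformly in $q$.
\end{proof}

\subsection{Existence and uniqueness}
\begin{prop}\label{prop:wellposed}
For any initial law $m_0\in\cP([0,1])$, equation \eqref{eq:MV} has a solution $f$ on $[0,T]$, unique in law, and $(\mathscr L(f_t))_{t\leq T}$ is the only weak solution of \eqref{eq:IPDE}.
\end{prop}
\begin{proof}
Let $\mathcal S:=\mathcal C([0,T],[-K,K])$. If $m$ and $m'$ start from $m_0$ and solve \eqref{eq:linPDE} with coefficients $s,s'\in\mathcal S$, Lemma \ref{lem:onesided} gives $\frac{\dd}{\dd t}d(m_t,m'_t)^2\leq C(d(m_t,m'_t)^2+|s_t-s'_t|^2)$. By Gr\"onwall's lemma,
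\begin{equation}\label{eq:stab}
d(m_t,m'_t)^2\leq C\int_0^t|s_u-s'_u|^2\,\dd u.
\end{equation}
So for each $s\in\mathcal S$, equation \eqref{eq:linPDE} has exactly one solution $m^s$ started from $m_0$, namely the flow of laws of \eqref{eq:linSDE}.

Define $\Phi:\mathcal S\to\mathcal S$ by $\Phi(s)_t:=\sbar(m^s_t)$. The solutions of \eqref{eq:MV} are exactly the solutions of \eqref{eq:linSDE} for which $\Phi(s)=s$. In the same way, the weak solutions of \eqref{eq:IPDE} are exactly the $m^s$ for which $\Phi(s)=s$. Iterating \eqref{eq:sLip} and \eqref{eq:stab} gives
$$
\|\Phi^N(s)-\Phi^N(s')\|_\infty^2\leq\frac{(CT)^N}{N!}\|s-s'\|_\infty^2.
$$
Some iterate of $\Phi$ is thus a contraction, and $\Phi$ has a unique fixed point.
\end{proof}

\section{Convergence under strong recombination}\label{sec:conv}
We first write an exact equation for each allele frequency, in which the deviation from the mean-field dynamics is a sum of central moments. We then bound these moments one at a time, add up the bounds, and conclude with Lemma \ref{lem:onesided}.

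\subsection{Evolution of the allele frequencies}
Given a population $\bx$, let $\eta_\ell:=\xi_\ell-p^\ell(\bx)$. For loci $j,k,\ell$, not necessarily distinct, define
$$
D^{k\ell}(\bx):=\bx[\eta_k\eta_\ell]\qquad;\qquad D^{jk\ell}(\bx):=\bx[\eta_j\eta_k\eta_\ell].
$$
These are symmetric in their indices and bounded by $1$, and $D^{\ell\ell}=p^\ell(1-p^\ell)$. Every error term will be controlled by
$$
\cE^\ell:=\frac1L+\sum_{k\neq\ell}\Big(|D^{k\ell}|+\frac1L\sum_{j\in[L]}|D^{jk\ell}|\Big)\qquad;\qquad\cE:=\frac1L\sum_{\ell\in[L]}\cE^\ell.
$$

\begin{lem}\label{lem:p}
With $M^\ell:=M^{\xi_\ell}$, we have
$$
\dd p^\ell_t=\big(\sbar(\mu_t)p^\ell_t(1-p^\ell_t)+\Tbar(p^\ell_t)+e^\ell_t\big)\dd t+\dd M^\ell_t\qquad;\qquad\dd\br{M^k,M^\ell}^{QV}_t=D^{k\ell}_t\,\dd t,
$$
where $|e^\ell_t|\leq C\cE^\ell_t$.
\end{lem}
\begin{proof}
Take $F=\xi_\ell$ in \eqref{eq:model}. From the definitions, $R(\bx)[\xi_\ell]=0$ and $\Theta(\bx)[\xi_\ell]=\Tbar(p^\ell(\bx))$. For selection, let $z:=\bx[Z]$, so that $2U'(z)=\sbar(\mu_\bx)$ and $Z-z=\frac2L\sum_k\eta_k$. Since $W=U(z)+U'(z)(Z-z)+\frac12U''(Z-z)^2$,
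$$
L\,\Cov_\bx[W,\xi_\ell]=L\,\bx[W\eta_\ell]=\sbar(\mu_\bx)\sum_kD^{k\ell}(\bx)+\frac{2U''}L\sum_{j,k}D^{jk\ell}(\bx).
$$
The term $k=\ell$ of the first sum contributes $\sbar(\mu_\bx)p^\ell(1-p^\ell)$, and we call the rest $e^\ell$. In the double sum, the term $j=k=\ell$ contributes at most $C/L$. In each other term one of $j,k$ differs from $\ell$, so by symmetry $|e^\ell|\leq C\cE^\ell$.
\end{proof}

\subsection{Controlling linkage disequilibrium on two or three loci}
\begin{prop}\label{prop:LD}
Let $k\neq\ell$, and let $D$ be either $D^{k\ell}$ or $D^{jk\ell}$ for some $j\in[L]$. Then
$$
\EE\int_0^T|D_t|\,\dd t\leq C\bigg(\frac1{\sqrt{\rho r_{\{k,\ell\}}}}+\frac L{\rho r_{\{k,\ell\}}}\bigg).
$$
\end{prop}
\begin{proof}
{\bf Step 1: recombination.} Fix $\bx$ and write $D(\bx)=\bx[\Pi]$, where $\Pi$ is $\eta_k\eta_\ell$ or $\eta_j\eta_k\eta_\ell$. Say that $\cI$ splits $\Pi$ if each of $\cI$ and $\cI^c$ contains one of its indices. The $\nu$-probability $\beta$ of this event is at least $r_{\{k,\ell\}}$.

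If $\cI$ does not split $\Pi$, then $(\bx^\cI\otimes\bx^{\cI^c})[\Pi]=D(\bx)$. If it does, one of the two sides carries exactly one factor, because there are at most three. Under $\bx^\cI\otimes\bx^{\cI^c}$ this factor is centered and independent of the others, so $(\bx^\cI\otimes\bx^{\cI^c})[\Pi]=0$. Hence $R(\bx)[\Pi]=-\beta D(\bx)$. For $h\in[0,1]$, the population $\bx+hR(\bx)$ has the same allele frequencies as $\bx$, hence the same $\Pi$, and so
\begin{equation}\label{eq:eigen}
D(\bx+hR(\bx))=(1-h\beta)D(\bx).
\end{equation}

{\bf Step 2: the other forces.} Expanding $\Pi$ expresses $D(\bx)$ as a universal polynomial in at most seven variables $\bx[F]\in[0,1]$, where each $F$ is a product of at most three of the $\xi$'s. For such functions, $|\Theta(\bx)[F]|\leq3|\theta|$, $|\Cov_\bx[W,F]|\leq C$ and $|\Cov_\bx[F_1,F_2]|\leq1$. We apply It\^o's formula to this polynomial, using \eqref{eq:model}. The terms containing $\rho$ add up to $\rho$ times the derivative of $D$ in the direction $R(\bx)$, and this derivative is $-\beta D$ by \eqref{eq:eigen}. With $\lambda:=\rho\beta$, we obtain
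$$
\dd D_t=(-\lambda D_t+b_t)\,\dd t+\dd N_t,
$$
where $|b_t|\leq CL$ and $N$ is a martingale with $\dd\br N^{QV}_t\leq C\,\dd t$.

\medskip
{\bf Step 3: the square.} Since $2b_tD_t\leq\lambda D_t^2+b_t^2/\lambda$, the drift of $D_t^2$ is at most $-\lambda D_t^2+C(1+L^2/\lambda)$. As $0\leq D_t^2\leq1$, integrating and taking expectations yields
$$
\EE\int_0^TD_t^2\,\dd t\leq C\Big(\frac1\lambda+\frac{L^2}{\lambda^2}\Big).
$$
We conclude by the Cauchy-Schwarz inequality and $\lambda\geq\rho r_{\{k,\ell\}}$.
\end{proof}

\subsection{Summing over loci}
\begin{cor}\label{cor:sum}
Let $\varepsilon_\ell:=L^2/(\rho r^*_\ell)$ and $\varepsilon:=L^2/(\rho r^{**})$. Then
$$
\EE\int_0^T\cE^\ell_t\,\dd t\leq C\Big(\frac1L+\sqrt{\varepsilon_\ell}+\varepsilon_\ell\Big)\qquad;\qquad\EE\int_0^T\cE_t\,\dd t\leq C\Big(\frac1L+\sqrt\varepsilon+\varepsilon\Big).
$$
\end{cor}
\begin{proof}
By the definition of $r^*_\ell$ we have $\sum_{k\neq\ell}L/(\rho r_{\{k,\ell\}})\leq\varepsilon_\ell$. The Cauchy-Schwarz inequality then gives $\sum_{k\neq\ell}(\rho r_{\{k,\ell\}})^{-1/2}\leq\sqrt{\varepsilon_\ell}$. The first bound now follows from Proposition \ref{prop:LD}. The second follows by concavity, since $\varepsilon$ is the average of the $\varepsilon_\ell$.
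\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of part 1]
Existence and uniqueness were shown in Proposition \ref{prop:wellposed}. Let $y_q(t):=\br{\mu_t-m_t,\varphi_q}$ and $\Delta_t:=\sum_qy_q(t)^2=d(\mu_t,m_t)^2$. By Lemma \ref{lem:p} and It\^o's formula,
$$
\dd y_q=\big(\br{\mu_t,G_{\sbar(\mu_t)}\varphi_q}-\br{m_t,G_{\sbar(m_t)}\varphi_q}\big)\dd t+\frac1L\sum_\ell\varphi_q'(p^\ell_t)\big(e^\ell_t\,\dd t+\dd M^\ell_t\big).
$$
Insert this in $\dd\Delta=\sum_q(2y_q\,\dd y_q+\dd\br{y_q}^{QV})$. By Lemma \ref{lem:onesided} and \eqref{eq:sLip}, the terms involving $G$ contribute at most $C\Delta_t\,\dd t$. Therefore
$$
\dd\Delta_t\leq C\Delta_t\,\dd t+\frac1L\sum_\ell h^\ell_te^\ell_t\,\dd t+\sum_q\dd\br{y_q}^{QV}_t+\dd Q_t,
$$
where
$$
h^\ell_t:=2\sum_qy_q(t)\varphi'_q(p^\ell_t)\qquad;\qquad Q_t:=\frac1L\sum_\ell\int_0^th^\ell_u\,\dd M^\ell_u.
$$
We have $|h^\ell_t|\leq2\sum_qq4^{-q}\leq1$, so the second term is at most $C\cE_t\,\dd t$. Moreover $L^{-2}\sum_{k,\ell}|D^{k\ell}|\leq\cE$, the diagonal being covered by the summand $1/L$ in $\cE^\ell$. Hence
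$$
\dd\br{y_q}^{QV}_t\leq q^24^{-q}\cE_t\,\dd t\qquad;\qquad\dd\br Q^{QV}_t\leq\cE_t\,\dd t.
$$
Thus $\dd\Delta_t\leq C(\Delta_t+\cE_t)\dd t+\dd Q_t$, and Gr\"onwall's lemma, applied path by path, gives
$$
\sup_{t\leq T}\Delta_t\leq C\Big(\Delta_0+\int_0^T\cE_t\,\dd t+\sup_{t\leq T}|Q_t|\Big).
$$
By Doob's inequality, $\EE\sup_{t\leq T}|Q_t|\leq2(\EE\int_0^T\cE_t\,\dd t)^{1/2}$. Corollary \ref{cor:sum} now gives \eqref{eq:rate} when $\varepsilon\leq1$. When $\varepsilon>1$, it holds because $d\leq1$.

Finally, $\varepsilon\to0$ by \eqref{ass:mean}, and $\EE[\Delta_0]\to0$ because $d(\cdot,m_0)^2$ is bounded and continuous. So $\mu_t\to m_t$ uniformly on $[0,T]$ in probability, which implies convergence in law for the J1 topology.
\end{proof}

\begin{proof}[Proof of part 2]
Write $Y^i_t:=p^{\ell_i}_t$ and $s_t:=\sbar(m_t)$. By Lemma \ref{lem:p} and \eqref{eq:sLip},
$$
\dd Y^i_t=\big(s_tY^i_t(1-Y^i_t)+\Tbar(Y^i_t)+a^i_t\big)\dd t+\dd M^{\ell_i}_t,\qquad|a^i_t|\leq C\big(\cE^{\ell_i}_t+d(\mu_t,m_t)\big).
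$$
Also $|D^{\ell_i\ell_j}|\leq\cE^{\ell_i}$ for $i\neq j$. Part 1, Corollary \ref{cor:sum} and \eqref{ass:loci} therefore imply
\begin{equation}\label{eq:small}
\EE\int_0^T\Big(\sum_i|a^i_t|+\sum_{i\neq j}|D^{\ell_i\ell_j}_t|\Big)\dd t\longrightarrow0.
\end{equation}

{\bf Step 1: tightness.} The process $\tilde Y^i_t:=Y^i_t-\int_0^ta^i_u\,\dd u$ starts in $[0,1]$, and its drift and diffusion coefficients are bounded by $C$. The Burkholder-Davis-Gundy inequality gives $\EE|\tilde Y^i_t-\tilde Y^i_u|^4\leq C|t-u|^2$, so $\tilde Y$ is tight by Kolmogorov's criterion. By \eqref{eq:small}, $Y-\tilde Y\to0$ uniformly in probability. Hence $Y$ is tight in $\mathcal C([0,T],[0,1]^n)$.

\medskip
{\bf Step 2: identification of the limit.} For $\varphi\in\mathcal C^2([0,1]^n)$ and a continuous path $w$, put
$$
\Psi_t(w):=\varphi(w_t)-\varphi(w_0)-\int_0^t\sum_iG^{(i)}_{s_u}\varphi(w_u)\,\dd u,
$$
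where $G^{(i)}_s$ is $G_s$ acting on the $i$-th variable. This is a bounded continuous functional of $w$. By It\^o's formula,
$$
\Psi_t(Y)-\int_0^t\Big(\sum_ia^i_u\,\partial_i\varphi(Y_u)+\frac12\sum_{i\neq j}D^{\ell_i\ell_j}_u\,\partial_{ij}\varphi(Y_u)\Big)\dd u
$$
is a martingale. Let $u\leq t$, and let $H$ be a bounded continuous functional of the path up to time $u$. Then \eqref{eq:small} gives $\EE[(\Psi_t(Y)-\Psi_u(Y))H(Y)]\to0$.

Every limit point of $Y$ thus solves the martingale problem for $\sum_iG^{(i)}_{s_t}$ with initial law $\mathfrak P_0$. Equivalently, it is a weak solution of \eqref{eq:system}, driven by an $n$-dimensional Brownian motion independent of the initial value \cite[Proposition 5.4.6]{KS}. By Theorem \ref{thm:YW}, each coordinate $\overline p^i$ of such a solution is a fixed measurable function of $(\overline p^i_0,B^i)$. This determines the law of the limit point, and convergence follows.

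If $\mathfrak P_0=m_0^{\otimes n}$, the pairs $(\overline p^i_0,B^i)$ are independent copies of $(f_0,B)$. Since $f$ solves \eqref{eq:linSDE} with the same $s$, the $\overline p^i$ are independent copies of $f$.
\end{proof}

\end{document}
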